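\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\Orth}{\mathit{Orth}_K}
\newcommand{\Hol}{\mathit{Hol}}
\newcommand{\PK}{\mathcal{P}(K)}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\HM}{\mathcal{H}(M)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Inverting the ortholength invariant on a single polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dowty's theorem that, outside an explicit
subvariety, the ortholengths of an ideally triangulated $1$-cusped hyperbolic
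$3$-manifold are local parameters for hyperbolic Dehn surgery space and
distinguish its hyperbolic Dehn fillings. The holonomy is recovered by
solving linear equations at the vertices of one fundamental polyhedron. A
product formula handles the degenerate face which the theorem allows.
\end{abstract}

\section{Introduction}

Let $M$ be an oriented $1$-cusped hyperbolic $3$-manifold of finite volume,
and let $K$ be a topological ideal triangulation of $M$ with $n$ tetrahedra,
and hence $n$ edges. Write $\HM$ for Thurston's space of incomplete
hyperbolic structures on $M$ with singularities of Dehn surgery type (see
\cite{Thurston}). The holonomy of such a structure attaches an axis in $\hyp$
to each end of each lifted edge of $K$. Dowty \cite{Dowty} collected the
hyperbolic cosines of the complex distances between these pairs of axes into
a point of $\C^n$, the \emph{ortholength invariant}. His main theorem
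\cite[Theorem 18]{Dowty} says that, outside an explicit subvariety, this
point is a local parameter for $\HM$ and determines a hyperbolic Dehn
filling. Related results are due to Meyerhoff \cite{Meyerhoff}, for distances
between closed geodesics, and to Neumann--Tsvietkova \cite{NT}, for distances
between cusps.

In this paper we give a simpler proof of the full theorem (see Theorem
\ref{T:main}). The only earlier proof known to us is Dowty's. It classifies
arrangements of lines with given complex distances, and then realises each
tetrahedron separately by four lines. This leaves a sign ambiguity in every
tetrahedron, so one must single out the `coherent' choices of signs. Normal
forms and double covers for the spaces of triples and quadruples of lines are
then used to show that coherence persists under deformation.

We avoid making these choices. We first assemble the tetrahedra into one
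polyhedron with $n+3$ vertices, gluing only along non-degenerate faces. Once
the lines at three vertices are placed, each further line is the unique
solution of three \emph{linear} equations, and the face-pairing isometries
are given by a formula. This one construction yields both injectivity and the
local inverse. The classification of arrangements, the theory of coherence,
the normal forms and the covering spaces are not needed. The only step
requiring a separate idea concerns the one face which may be degenerate. We
treat it with a product formula, which also appears to fill a gap in the
original argument (see Section \ref{S:remarks}).

Several ingredients are borrowed. The description of lines by traceless
matrices is Fenchel's \cite{Fenchel}. From \cite{Dowty} we take the
definitions, the observation that the holonomy around an edge is trivial
because it fixes two lines, and the passage from holonomy to Dehn fillings.
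Building a fundamental polyhedron along a spanning tree is a standard device
(e.g.\ see Goerner \cite[\S4.7]{Goerner}). The product formula is a
complexified form of a familiar cancellation property of Bargmann's invariant
\cite{Bargmann}, which is shared by the triple ratios of Fock--Goncharov
\cite{FG}. No result of \cite{Dowty} is assumed.

Section \ref{S:lines} contains three short lemmas about vectors in $\C^3$,
and Section \ref{S:orth} recalls the invariant. The theorem is proved in
Section \ref{S:inverse}, where we also deduce Dowty's birationality theorem.
Section \ref{S:remarks} comments on the degenerate face and on uniqueness for
Dehn fillings.

\section{Lines in hyperbolic 3-space as unit vectors}
\label{S:lines}

In this section we collect all the linear algebra that we need. Give the
traceless $2\times2$ complex matrices the bilinear form
$\ip uv=-\frac12\tr(uv)$. The unit quaternions
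\[
\begin{bmatrix} i&0\\0&-i\end{bmatrix},\qquad
\begin{bmatrix} 0&1\\-1&0\end{bmatrix},\qquad
\begin{bmatrix} 0&i\\i&0\end{bmatrix}
\]
are an orthonormal basis. They identify this space with $\C^3$, with its
standard bilinear form and cross product, and
$uv=-\ip uv I+u\times v$. We write $(u,v,w)$ for the $3\times 3$ matrix with
columns $u,v,w$ and put
\[
[u,v,w]=\det(u,v,w)=\ip{u\times v}{w}=-\tfrac12\tr(uvw).
\]
The Gram matrix of $u,v,w$ has determinant $[u,v,w]^2$.

Conjugation identifies $\PSL$ with $\mathrm{SO}_3\C$ (e.g.\ see
\cite[\S2.2]{HP}), whose elements we call \emph{rotations}. A \emph{unit
vector}, meaning one with $\ip uu=1$, is a matrix with eigenvalues $\pm i$.
Its eigenlines are the end-points of an oriented line in $\hyp$, and each
oriented line arises exactly once. The inner product of two unit vectors is
$\cosh$ of the complex distance between their lines
\cite[\S V.3]{Fenchel}.

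\begin{lemma}
\label{L:pair}
Let $u,v,u',v'$ be unit vectors with $\ip uv=\ip{u'}{v'}\neq\pm1$. Then
exactly one rotation takes $u$ to $u'$ and $v$ to $v'$, namely
\begin{equation}
\label{E:rot}
g=(u',v',u'\times v')\,(u,v,u\times v)^{-1}.
\end{equation}
If the triples $u,v,w$ and $u',v',w'$ have the same Gram matrix and the same
determinant, then also $gw=w'$.
\end{lemma}

\begin{proof}
The two triples in (\ref{E:rot}) have the same Gram matrix and the same
non-zero determinant $1-\ip uv^2$, so $g$ is a rotation. It is unique because
rotations preserve cross products. Finally, $gw$ and $w'$ have the same inner
products with the basis $u',v',u'\times v'$.
\end{proof}

\begin{lemma}
\label{L:fourth}
Let $G=(x_{jk})$ be a singular symmetric $4\times4$ matrix with $1$'s on the
diagonal. Let $l_1,l_2,l_3$ be a basis of $\C^3$ with
$\ip{l_j}{l_k}=x_{jk}$. Then the unique solution $l_4$ of the linear
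equations $\ip{l_j}{l_4}=x_{j4}$, $j=1,2,3$, is a unit vector.
\end{lemma}

\begin{proof}
The Gram matrix of the four vectors is singular, and it agrees with $G$
except possibly in the last diagonal entry. Subtracting the two determinants
gives $(\ip{l_4}{l_4}-1)\,[l_1,l_2,l_3]^2=0$.
\end{proof}

The third lemma will be used only for the degenerate face.\footnote{For real
unit vectors, the argument of $s_F+i\delta_F$ is half the signed area of a
spherical triangle. The lemma then reflects the fact that the signed areas
over a closed surface add up to a multiple of $4\pi$.}

\begin{lemma}[Product Formula]
\label{L:product}
Place a unit vector $l_a$ at each vertex $a$ of a closed oriented
triangulated surface, so that $\ip{l_a}{l_b}\neq-1$ for every edge $ab$. For
each positively oriented face $F=abc$ put
\[
s_F=1+\ip{l_a}{l_b}+\ip{l_b}{l_c}+\ip{l_c}{l_a},\qquad
\delta_F=[l_a,l_b,l_c].
\]
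Then $\prod_F(s_F+i\delta_F)=\prod_F(s_F-i\delta_F)\neq0$.
\end{lemma}

\begin{proof}
The $2\times2$ matrix $Q_a=I+il_a$ has rank one, so it is a column $\xi_a$
times a row $\eta_a$. The numbers $m_{ab}=\eta_a\xi_b$ satisfy
\begin{align*}
m_{ab}m_{ba}&=\tr(Q_aQ_b)=2(1+\ip{l_a}{l_b}),\\
m_{ab}m_{bc}m_{ca}&=\tr(Q_aQ_bQ_c)=2(s_F+i\delta_F).
\end{align*}
The boundaries of the faces traverse each edge once in each direction, so
\[
\prod_{\text{faces }F}2(s_F+i\delta_F)
=\prod_{\text{edges }ab}2(1+\ip{l_a}{l_b})\neq0 .
\]
Reversing the orientation of the surface negates every $\delta_F$ and does
not change the right-hand side.
\end{proof}

\section{The ortholength map}
\label{S:orth}

In this section we recall the definitions of \cite[\S\S3--4]{Dowty}. The
group $\Gamma=\pi_1M$ acts on the lift $\widetilde K$ of $K$ to the universal
cover, and it permutes the ideal vertices transitively. Fix an ideal vertex
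$a_0$, with stabiliser $\Gamma_0\cong\mathbb Z^2$. The character variety
$X(M)$ is the affine variety whose regular functions are the
conjugation-invariant regular functions on $\mathrm{Hom}(\Gamma,\PSL)$. Each
of its points is the character $[\rho]$ of a representation $\rho$ (see
\cite{HP}).

Call $\rho$ \emph{admissible} if $\rho(\Gamma_0)$ is non-trivial and fixes a
unit vector $l$, or equivalently if $\rho(\Gamma_0)$ has exactly two fixed
points at infinity. The holonomy of an incomplete structure $M_0\in\HM$ is
admissible, and we denote its character by $\Hol(M_0)$. The vector $l$ is
unique up to sign. So up to one overall sign there is a unique
$\rho$-equivariant map $f$ from ideal vertices to unit vectors, given by
$f(\gamma a_0)=\rho(\gamma)l$.

\begin{defn}[Ortholength Invariant]
For admissible $\rho$, the co-ordinate of $\Orth(\rho)\in\C^n$ at an edge $e$
of $K$ is $\ip{f(a)}{f(b)}$, where $a$ and $b$ are the ends of any lift of
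$e$.
\end{defn}

Let $\alpha,\beta$ generate $\Gamma_0$. An abelian subgroup of $\PSL$ is
diagonalisable, unipotent or a Klein four-group. Hence $\rho$ is admissible
unless $\tr^2\rho$ equals $4$ on both $\alpha$ and $\beta$, or vanishes on
all of $\alpha,\beta,\alpha\beta$. This is a Zariski open condition on
$[\rho]$. If $\rho$ is admissible and $h\in\mathrm{SL}_2\C$ covers
$\rho(\alpha)$ or $\rho(\beta)$, with $\tr^2h\neq4$, then $w=h-h^{-1}$ is a
multiple of $l$ and $\ip ww=4-\tr^2h$. So the co-ordinate at an edge from
$a_0$ to $\gamma a_0$ is $\ip{w}{\rho(\gamma)w}/(4-\tr^2h)$, a quotient of
invariant regular functions. Thus $\Orth$ is a regular map on the open set of
admissible characters.

For $q\in\C^n$ and a face or tetrahedron $\sigma$ of $K$, let $G_\sigma(q)$
be the following symmetric matrix, indexed by the corners of $\sigma$. Its
diagonal entries are $1$, and its entry for two corners joined by the edge
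$e$ is $q_e$.

\begin{defn}[Ortholength Space]
Put
\[
\PK=\{q\in\C^n \mid \det G_T(q)=0\text{ for every tetrahedron }T\text{ of }K\}.
\]
A face $F$ is \emph{degenerate at $q$} if $\det G_F(q)=0$. Let
$\mathcal S\subseteq\PK$ be the set where two or more faces of $K$ are
degenerate, and let $\Po$ be the Zariski open set of points of
$\PK\setminus\mathcal S$ having no co-ordinate equal to $\pm1$.
\end{defn}

Four vectors in $\C^3$ have a singular Gram matrix, so $\Orth$ takes values
in $\PK$.

\section{Recovering hyperbolic structures from one polyhedron}
\label{S:inverse}

In this section we invert $\Orth$ over $\Po$. Fix a point $p\in\Po$.

The dual graph of $K$ is connected and $4$-valent. An even number of edges
leave any set of its vertices, so no single edge disconnects it. Since at
most one face is degenerate at $p$, there is a spanning tree which crosses
only faces that are non-degenerate at $p$. Glue the $n$ tetrahedra along
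these faces alone. The result is an oriented simplicial ball $D$, which grows
from a first tetrahedron by attaching the others one at a time, each along
one face and with one new vertex. Choose a face $F_0$ of the first
tetrahedron which is non-degenerate at $p$. (At least two of its four faces
qualify.)

The remaining gluings of $K$ pair the faces of the sphere $\partial D$ by
orientation-reversing simplicial maps $\phi_F\colon F\to F'$. Fix a lift
$D\to\widetilde K$, which need not be injective on $\partial D$. Then each
$\phi_F$ is induced by an element $\gamma_F\in\Gamma$. The $2$-complex dual
to $K$ gives the usual face-pairing presentation of $\Gamma$. Its generators
are the $\gamma_F$, and its relators are the words $\gamma_{F'}\gamma_F$
together with one cycle $\gamma_{F_k}\cdots\gamma_{F_1}$ for each edge of
$K$. For a relator of either kind, the corresponding maps $\phi_F$, applied
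in turn, bring some edge of $D$ back to itself with its ends fixed.

For $q\in\PK$, a \emph{$q$-labelling} is a choice of a unit vector $l_a$ at
each vertex $a$ of $D$ such that $\ip{l_a}{l_b}=q_e$ whenever the edge $ab$
of $D$ lies over the edge $e$ of $K$. The labels on a face which is
non-degenerate at $q$ form a basis. So Lemma \ref{L:fourth}, applied to the
tetrahedra of $D$ in order, gives the following.

\begin{lemma}
\label{L:label}
Let $q\in\PK$ be equal or close to $p$. Any three vectors at the vertices of
$F_0$ with Gram matrix $G_{F_0}(q)$ extend to exactly one $q$-labelling. Each
new label is found by solving a non-singular system of three linear
equations. \qed
\end{lemma}

If $\Orth(\rho)=p$, then the equivariant map $f$ of $\rho$ gives a
$p$-labelling which satisfies
\begin{equation}
\label{E:pairing}
\rho(\gamma_F)\,l_a=l_{\phi_F(a)}
\qquad\text{for each face $F$ of $\partial D$ and each vertex $a$ of $F$.}
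\end{equation}

\begin{prop}
\label{P:unique}
Admissible representations $\rho,\rho'$ with $\Orth(\rho)=\Orth(\rho')=p$ are
conjugate.
\end{prop}

\begin{proof}
The equivariant maps $f$ and $f'$ put two bases with the same Gram matrix on
$F_0$, so these bases differ by an orthogonal map. Replacing $f'$ by $-f'$ if
necessary, we may assume that this map is a rotation. After conjugating
$\rho'$ we then have $f=f'$ on $F_0$. The two labellings of $D$ now agree by
Lemma \ref{L:label}, so $\rho(\gamma_F)=\rho'(\gamma_F)$ for every $F$ by
(\ref{E:pairing}) and Lemma \ref{L:pair}.
\end{proof}

The varieties $X(M)$ and $\PK$ are not assumed to be smooth. We call a map on
an open subset of either \emph{holomorphic} if it is locally the restriction
of a holomorphic map on the ambient affine space. Neighbourhoods are taken in
the classical topology.

\begin{prop}
\label{P:exist}
Suppose that $p=\Orth(\rho)$. Then for $q$ in a neighbourhood of $p$ in $\PK$
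there are admissible representations $\rho_q$, depending holomorphically on
$q$, such that $\rho_p=\rho$ and $\Orth(\rho_q)=q$.
\end{prop}

\begin{proof}
Throughout, $q\in\PK$ is close to $p$, so in particular no $q_e$ is $\pm1$.

\smallskip\noindent\textbf{The labels.}
The map $B\mapsto B^{\mathrm T}B$ from $\mathrm{GL}_3\C$ to the symmetric
matrices is a submersion, since its derivative at $B$ sends
$\frac12(B^{\mathrm T})^{-1}Y$ to $Y$ for symmetric $Y$. So the basis which
$f$ puts on $F_0$ extends to a holomorphic family of bases with Gram matrices
$G_{F_0}(q)$. Lemma \ref{L:label} extends these to $q$-labellings $l_a(q)$,
which are holomorphic in $q$ and agree with $f$ at $q=p$.

\smallskip\noindent\textbf{The face-pairings.}
Define $s_F$ and $\delta_F$ on $\partial D$ as in Lemma \ref{L:product}; they
are now functions of $q$. Paired faces have the same Gram matrix, so
$s_F=s_{F'}$ and $\delta_F^2=\delta_{F'}^2$. We claim that
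\begin{equation}
\label{E:sign}
\delta_F+\delta_{F'}=0 .
\end{equation}
At $p$ this follows from (\ref{E:pairing}), because $\phi_F$ reverses
orientation. If $F$ is non-degenerate at $p$, then $\delta_F-\delta_{F'}$ is
non-zero at $p$ and therefore at $q$, and (\ref{E:sign}) follows from
$\delta_F^2=\delta_{F'}^2$.

At most one pair $F,F'$ remains, and for it $\delta_F(p)=0$. Every other pair
contributes the same non-zero factor to the two products in Lemma
\ref{L:product}. Cancelling these factors leaves
\[
(s_F+i\delta_F)(s_F+i\delta_{F'})=(s_F-i\delta_F)(s_F-i\delta_{F'})\neq0 .
\]
The equality says that $s_F(\delta_F+\delta_{F'})=0$. The non-vanishing at
$p$ says that $s_F(p)\neq0$, so $s_F(q)\neq0$. This proves (\ref{E:sign}) for
the last pair too.

By (\ref{E:sign}), the triples $(l_a(q))_{a\in F}$ and
$(l_{\phi_F(a)}(q))_{a\in F}$ have the same determinant as well as the same
Gram matrix. Lemma \ref{L:pair} gives a unique rotation $g_F(q)$ taking the
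first to the second. It is holomorphic in $q$ by (\ref{E:rot}), and
$g_F(p)=\rho(\gamma_F)$.

\smallskip\noindent\textbf{The representation.}
Substituting the $g_F(q)$ into a relator gives a rotation which fixes the
labels at both ends of an edge. By Lemma \ref{L:pair} it is the identity.
Hence $\rho_q(\gamma_F)=g_F(q)$ defines a representation, and $\rho_p=\rho$.

The translates $\gamma D$ tile $\widetilde K$. Give the vertex $a$ of the
tile $\gamma D$ the label $\rho_q(\gamma)l_a(q)$. By the choice of $g_F(q)$,
the tiles $\gamma D$ and $\gamma\gamma_FD$ put the same labels on their
common face $\gamma F'$. Thus labels agree across every face of
$\widetilde K$. Since the link of each ideal vertex is connected, they define
a $\rho_q$-equivariant map $f_q$ from ideal vertices to unit vectors. The
group $\rho_q(\Gamma_0)$ fixes $f_q(a_0)$, and it is non-trivial by
continuity. So $\rho_q$ is admissible, and computing its invariant with $f_q$
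gives $\Orth(\rho_q)=q$.
\end{proof}

\begin{theorem}[Dowty {\cite[Theorem 18]{Dowty}}]
\label{T:main}
Let $p$ be the ortholength invariant of an incomplete structure $M_0\in\HM$.
Assume that $p\notin\mathcal S$ and that no co-ordinate of $p$ is $\pm1$.
\begin{itemize}
\item[\rm(1)] Suppose that $M_0$ corresponds to a Dehn filling, i.e.\ its
completion is a smooth closed hyperbolic Dehn filling of $M$. Then $p$
determines $M_0$ among such structures.
\item[\rm(2)] $\Orth$ maps some neighbourhood of $\Hol(M_0)$ in $X(M)$
biholomorphically, and so diffeomorphically, onto a neighbourhood of $p$ in
$\PK$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{P:unique}, $p$ determines the holonomy $\rho$ of
$M_0$ up to conjugacy. The completion of $M_0$ is a closed hyperbolic
manifold, and $\Gamma$ maps onto its fundamental group. So the developing map
identifies the completion with $\hyp/\rho(\Gamma)$, and it identifies $M_0$
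with the complement of the image of the axis of $\rho(\Gamma_0)$. The filling
slope generates the kernel of $\rho|\Gamma_0$. All of these depend only on
$\rho$.

(2) Let $U\subseteq\Po$ be an open neighbourhood of $p$ as in Proposition
\ref{P:exist}. Then $\Orth^{-1}(U)$ is an open neighbourhood of $\Hol(M_0)$.
The regular map $\Orth\colon\Orth^{-1}(U)\to U$ is injective by Proposition
\ref{P:unique}, applied at each point of $U$. So its holomorphic right
inverse $q\mapsto[\rho_q]$ is a two-sided inverse.
\end{proof}

The proof of (2) applies to every character in $X^\circ=\Orth^{-1}(\Po)$,
whether or not it comes from a hyperbolic structure. Hence $\Orth$ is a
biholomorphism from $X^\circ$ onto an open subset of $\PK$. This also gives
\cite[Theorem 17]{Dowty}.

\begin{cor}
If an irreducible component $C$ of $X(M)$ meets $X^\circ$, then $\Orth$ maps
$C$ birationally to an irreducible component of $\PK$.
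\end{cor}

\begin{proof}
Removing the other components of $X(M)$ from $C\cap X^\circ$ leaves a
non-empty, irreducible, Zariski open subset of $X(M)$. Its image lies in some
component $Z$ of $\PK$ and is classically open, so it is Zariski dense in
$Z$. An injective dominant morphism of irreducible complex varieties is
birational \cite[Lecture 7]{Harris}.
\end{proof}

\section{Concluding remarks}
\label{S:remarks}

Nothing in this section is used above.

\medskip\noindent\textbf{The degenerate face.}
The counterpart of (\ref{E:sign}) in the original proof is
\cite[Lemma 15]{Dowty}. It is deduced there from uniqueness of lifts, for a
map which is a covering only over the non-degenerate triples of lines. As far
as we can see, that argument does not apply when a face is degenerate at $p$
itself, which the hypothesis $p\notin\mathcal S$ permits. Two holomorphic
functions with equal squares which vanish at $p$ could agree on one branch of
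$\PK$ through $p$ and be opposite on another. Lemma \ref{L:product} rules
this out, so the theorem is correct as it was stated.

\medskip\noindent\textbf{Uniqueness for Dehn fillings.}
As in \cite{Dowty}, the proof of part (1) recovers $M_0$ up to isometry among
Dehn fillings. Standard topology strengthens this to uniqueness among all
marked structures in $\HM$. Let $M_0$ be as in (1), with holonomy $\rho$ and
filling slope $\mu$, and let $M_1\in\HM$ be any structure with invariant $p$.
By Proposition \ref{P:unique} we may take its holonomy to be $\rho$.

Since $\rho(\mu)=1$, the completion of $M_1$ is a cone-manifold structure on
the same filling $M(\mu)$, with cone angle $2\pi k$ for some integer
$k\geq1$. Its developing map descends to a map
$M(\mu)\to\hyp/\rho(\Gamma)$ between closed aspherical manifolds which is an
isomorphism on fundamental groups, and so has degree $\pm1$. This map is a
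local isometry on the connected complement of the core, so its local degrees
there all have the same sign. It is $k$-to-one around the core, and therefore
$k=1$. So $M_1$ also corresponds to a Dehn filling.

The proof of (1) now gives an isometry $\psi\colon M_0\to M_1$ with
$\rho\circ\psi_*=\rho$ up to an inner automorphism of $\rho(\Gamma)$. By
Mostow--Prasad rigidity, $\psi$ is homotopic, as a self-map of $M$, to a
finite-order isometry $\psi'$ of the complete structure. This preserves the
slope $\mu$, so it extends to a periodic homeomorphism of $M(\mu)$ which
induces the trivial outer automorphism. By a theorem of Borel \cite{Borel}, a
finite group acting effectively on a closed aspherical manifold with
centreless fundamental group injects into the outer automorphism group. Hence
$\psi'$ is the identity, and $M_0$ and $M_1$ are isometric by a map homotopic
to the identity of $M$.

\begin{thebibliography}{99}

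\bibitem{Bargmann} V. Bargmann, \emph{Note on Wigner's theorem on symmetry
operations}, J. Math. Phys. 5 (1964) 862--868.

\bibitem{Borel} A. Borel, \emph{On periodic maps of certain $K(\pi,1)$}, in
Collected Papers, Vol. III, Springer (1983) 57--60.

\bibitem{Dowty} J.\,G. Dowty, \emph{A new invariant on hyperbolic Dehn
surgery space}, Algebr. Geom. Topol. 2 (2002) 465--497; arXiv:math/0207060.

\bibitem{Fenchel} W. Fenchel, \emph{Elementary Geometry in Hyperbolic Space},
de Gruyter (1989).

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems
and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006) 1--211.

\bibitem{Goerner} M. Goerner, \emph{Tiling hyperbolic manifolds: algorithms
and applications}, arXiv:2512.16181.

\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer (1992).

\bibitem{HP} M. Heusener and J. Porti, \emph{The variety of characters in
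$\mathrm{PSL}_2(\C)$}, Bol. Soc. Mat. Mexicana 10 (2004) 221--237;
arXiv:math/0302075.

\bibitem{Meyerhoff} G.\,R. Meyerhoff, \emph{The ortho-length spectrum for
hyperbolic $3$-manifolds}, Quart. J. Math. Oxford 47 (1996) 349--359.

\bibitem{NT} W.\,D. Neumann and A. Tsvietkova, \emph{Intercusp geodesics and
the invariant trace field of hyperbolic $3$-manifolds}, arXiv:1402.5582.

\bibitem{Thurston} W.\,P. Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, lecture notes, Princeton University (1980).

\end{thebibliography}

\end{document}
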